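\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\GL}{\mathrm{GL}}
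\newcommand{\C}{\mathscr C}
\newcommand{\X}{\mathfrak X}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bq}{\mathbf q}
\newcommand{\gen}{^{\diamond}}
\newcommand{\one}{\mathbf 1}

\title{Exponential sums, moment maps and the sign character:\\
a short proof of the Dobrovolska--Ginzburg--Travkin formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrovolska, Ginzburg and Travkin expressed two exponential sums over the objects of an $\mathbb F_q$-linear category through the sign and the trivial component of the cohomology of a generic Hamiltonian reduction. We correct the statement of their formulas and give a short proof of both, in the original generality and in every characteristic. The proof rests on counting matrices that have a given characteristic polynomial and are orthogonal to a given matrix algebra. It uses no factorization sheaves, Fourier--Deligne transform, perverse sheaves, Springer theory or weight filtrations.
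\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Main results}

\subsection{Exponential sums}\label{setup}
Let $k=\mathbb F_q$, let $k_m\subset\bar k$ be its extension of degree $m$, and identify $\bar{\mathbb Q}_\ell$ with $\mathbb C$. An additive character $\psi$ of $k$ gives characters $\psi_m=\psi\circ\Tr_{k_m/k}$. Let $\C$ be a Karoubian $k$-linear category and $I$ a finite set. Let $F$ be a $k$-linear functor from $\C$ to finite dimensional $I$-graded vector spaces, with $F(x)\ne0$ for $x\neq0$. We write $\dim x\in\mathbb Z_{\ge0}^I$ for the graded dimension of $F(x)$.

Our hypotheses are those of \cite[\S\S1.1, 6.1]{DGT}, in the following form. The category has a moduli stack $\X=\bigsqcup_\bv\X_\bv$, where $\X_\bv$ parametrizes objects of dimension $\bv$ and is a smooth Artin stack of finite type. For $K\subset\bar k$, the groupoid $\X(K)$ consists of the objects of the Karoubian category $\C_K$ obtained by extending scalars. The $\Hom$ spaces are finite dimensional, and the automorphism group scheme of $x$ is the unit group of $\End(x)$. The functor $F$ comes from a graded vector bundle on $\X$. Finally, we are given a \emph{potential}, that is, a morphism $\phi:\X\to\A^1$ which is additive on direct sums.

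Brackets denote sets of isomorphism classes. The two sums of interest are
\begin{equation}\label{sums}
E_\bv(m)=\sum_{x\in[\X_\bv(k_m)]}\psi_m(\phi(x)),\qquad
E^{\rm st}_\bv(m)=\sum_{x\in[\X_\bv(k_m)]}\frac{\psi_m(\phi(x))}{\#F(\Aut x)} .
\end{equation}
If $F$ is faithful, the second denominator is $\#\Aut x$; see Remark \ref{corrections}(iv).

Fix $\bv\neq0$ and put $G=\prod_i\GL_{v_i}$, $PG=G/\mathbb G_m$, $\g=\bigoplus_i\mathfrak{gl}_{v_i}$ and $W=\prod_i\mathfrak S_{v_i}$. Let $\ft\subset\g$ be the diagonal matrices. Let $\fc=\fc_\bv$ be the space of $I$-tuples of monic polynomials of degrees $v_i$, and $\chi:\g\to\fc$ the characteristic polynomial. A superscript $0$ denotes the locus where the total trace vanishes. The trace form identifies $(\operatorname{Lie}PG)^*$ with $\g^0$.

Call $t\in\ft^0$ \emph{generic} if its entries are distinct within each block, and no nonempty proper subfamily of its $|\bv|=\sum v_i$ entries has sum zero. Generic elements form an open set $\ft\gen\subset\ft^0$. We put $\fc\gen=\ft\gen/W\subset\fc^0$ and $\g\gen=\chi^{-1}(\fc\gen)$. Points of $\fc\gen$ are the same thing as coadjoint orbits $O\subset\g\gen$. A point of $\fc\gen(k_m)$ has \emph{type} $w\in W$ if it is the image of some $t$ with $\Fr^m(t)=w(t)$.

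Let $Y\to\X_\bv$ be the $G$-torsor of bases of $F(x)$. As in \cite{DGT}, the action on $Y$ factors through $PG$, and we have a moment map $\mu:T^*Y\to\g^0$. Consider the family
\[
f:\ \mu^{-1}(\g\gen)/PG\longrightarrow\fc\gen,\qquad\text{with fibers}\quad \M_O=\mu^{-1}(O)/PG .
\]
On any stack that inherits the function $\phi$, we write $\cL$ for the pull-back of the Artin--Schreier sheaf of $\psi$.

\begin{prop}\label{unip}
The sheaves $R^jf_!\cL$ are lisse. Their pull-backs to $\ft\gen$ are iterated extensions of geometrically constant sheaves.
\end{prop}

Since $\ft\gen$ is geometrically connected, the semisimplification of $R^jf_!\cL$ is therefore a representation of $W\times\Gal(\bar k/k)$. Write it as $\bigoplus_\rho\rho\otimes H^j_\rho$, where $\rho$ runs over the irreducible representations of $W$, and set
\[
h^\rho_\bv(m)=\sum_j(-1)^j\Tr(\Fr^m,H^j_\rho).
\]
We denote characters by the same letters as representations. For $O\in\fc\gen(k_m)$ of type $w$, the trace of Frobenius on the generalized $\rho$-isotypic component is then
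\begin{equation}\label{twist}
\Tr\big(\Fr^m,\,H^\bullet_c(\M_O,\cL)^{\langle\rho\rangle}\big)=\rho(w)\,h^\rho_\bv(m).
\end{equation}

The coefficients of our generating series are functions of $m\ge1$. We write $\bq$ for the function $q^m$, and define
\[
\Exp\Big(\sum_{\bv\ne0}g_\bv z^\bv\Big)(m)=\exp\Big(\sum_{s\ge1}\sum_{\bv\ne0}\frac{g_\bv(sm)}{s}\,z^{s\bv}\Big).
\]
Put $N_\bv=\sum_i\binom{v_i}2$ and $d_\bv=\dim\X_\bv+1+N_\bv$. The following is the main theorem of \cite{DGT} (Theorem 1.1.6 there), with the corrections listed below.

\begin{thm}\label{main}
One has
\begin{align}
\sum_\bv E_\bv\,z^\bv&=\Exp\Big(\sum_{\bv\ne0}\bq^{-d_\bv}\,h^{\sign}_\bv\,z^\bv\Big),\label{first}\\
\sum_\bv(-1)^{|\bv|}\bq^{N_\bv}E^{\rm st}_\bv\,z^\bv&=\Exp\Big(\frac1{\bq-1}\sum_{\bv\ne0}(-1)^{|\bv|}\bq^{-d_\bv}\,h^{\triv}_\bv\,z^\bv\Big).\label{second}
\end{align}
\end{thm}

Two conventions are understood. If $\X_\bv$ has components of several dimensions, $\bq^{-d_\bv}h^\rho_\bv$ is summed over them. The proof is the same in that case, and we write it for pure dimension. Also, $\ft\gen$ is empty exactly when $q$ is even and $\bv$ is twice a coordinate vector. There is then no orbit $O$, and the theorem makes no claim about that coefficient inside $\Exp$.

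\begin{rems}\label{corrections}
The statement printed in \cite{DGT} fails in small examples, and differs from ours in four ways.

(i) The printed $d_\bv$ is larger by one. Take the quiver $\bullet\to\bullet$ with $\phi=0$, and $\bv=(1,0)$. Then $\M_O$ is a point and $E_\bv=1$, which forces $d_\bv=0$.

(ii) By \eqref{twist}, the trace on the sign component of $\M_O$ is $\sign(w)h^\sign_\bv$. The factor $\sign(w)$, which is $1$ for split orbits, has to be removed.

(iii) Replacing $z_i$ by $\bq^{1/2}z_i$ turns \eqref{second} into
\[
\sum_\bv(-1)^{|\bv|}\bq^{\frac{\bv\cdot\bv}2}E^{\rm st}_\bv z^\bv=\Exp\Big(\frac1{\bq^{1/2}-\bq^{-1/2}}\sum_{\bv\ne0}(-1)^{|\bv|}\bq^{\frac{|\bv|-1}2}\,\bq^{-d_\bv}h^\triv_\bv z^\bv\Big).
\]
The factor $(-1)^{|\bv|}\bq^{(|\bv|-1)/2}$ is absent in \cite{DGT}. The quiver in (i) shows that it is needed. For $\bv=(1,0)$ and $\bv=(1,1)$ we have $d_\bv=0$ and $\M_O$ is a point, while the coefficients inside $\Exp$ are $-\bq^{1/2}/(\bq-1)$ and $\bq/(\bq-1)$.

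(iv) In \cite{DGT} the stacky sum has denominator $\#\Aut x$ even if $F$ is not faithful. That version is false. For $|\bv|=1$ the group $W$ is trivial, so the two formulas together give $E^{\rm st}_\bv=E_\bv/(\bq-1)$. But for free $k[\epsilon]/(\epsilon^2)$-modules, with $F(x)=x/\epsilon x$, the unique object of dimension $1$ has $q(q-1)$ automorphisms. The sum \eqref{sums} is the one that the argument of \cite[\S7.3]{DGT} actually computes: the fiber over $0$ used there parametrizes pairs $(x,a)$ with $a\in\End(x)$ and $F(a)=0$.
\end{rems}

\subsection{Counting absolutely indecomposable objects}
A \emph{composition} of $\bv$ is a sequence $\lambda=(\bv^1,\dots,\bv^l)$ of nonzero dimension vectors with sum $\bv$. It has length $l(\lambda)=l$ and defines a Young subgroup $W_\lambda\subset W$. A \emph{flagged object} of type $\lambda$ is an object $x$ together with a flag of graded subspaces $0=V^0\subset\dots\subset V^l=F(x)$ such that $\dim V^j/V^{j-1}=\bv^j$. Morphisms are required to preserve flags.

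Let $a_\lambda(m)$ be the sum of $\psi_m(\phi(x))$ over the isomorphism classes of absolutely indecomposable flagged objects of type $\lambda$ over $k_m$. For the composition $(\bv)$ the flag is trivial, and we write $a_\bv$. Both formulas of Theorem \ref{main} will be deduced from the next result, which determines every $h^\rho_\bv$.

\begin{thm}\label{young}
If $\ft\gen\neq\emptyset$, then for every composition $\lambda$ of $\bv$,
\[
\frac1{\#W_\lambda}\sum_{w\in W_\lambda}\sign(w)\sum_\rho\rho(w)\,h^\rho_\bv=\bq^{d_\bv}a_\lambda .
\]
In particular, $a_\bv=\bq^{-d_\bv}h^\sign_\bv$.
\end{thm}

\subsection{Matrices orthogonal to an algebra}
The heart of the proof involves neither categories nor stacks. A \emph{subalgebra} of $\g$ will always be associative and contain $1$. Its orthogonal complement for the trace form is denoted $A^\perp$, so $A^\perp\subset\g^0$. A finite dimensional algebra $A$ is \emph{absolutely local} if $A/\rad A$ is the ground field.

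\begin{thm}\label{key}
Assume that $\ft\gen\ne\emptyset$ and that $q$ is large in terms of $|\bv|$. Let $A\subset\g(k)$ be a subalgebra. For $P\in\fc\gen(k)$ of type $w$, the number of $\xi\in A^\perp$ with $\chi(\xi)=P$ depends only on $A$ and $w$. Denoting it by $\nu_A(w)$, we have
\[
S(A):=\frac1{\#W}\sum_{w\in W}\sign(w)\,\nu_A(w)=
\begin{cases}q^{N_\bv}&\text{if $A$ is absolutely local,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{thm}

The assumption on $q$ only ensures that generic polynomials of every type exist. It disappears from the other theorems.

\subsection{Relation to earlier works}
Crawley-Boevey and Van den Bergh \cite{CBV} counted absolutely indecomposable quiver representations of indivisible dimension by projecting a generic fiber of the moment map to the space of representations. Lemmas \ref{fibers} and \ref{cbv}, and the count in \S\ref{pf-young}, are versions of their argument. Hausel, Letellier and Rodriguez-Villegas \cite{HLV} treated all dimension vectors by bringing in the Weyl group. For quivers with zero potential, in large characteristic, Theorem \ref{young} is essentially their result. They use the arithmetic Fourier transform and Hall--Littlewood functions.

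The only proof that we know in the present generality is that of \cite{DGT}. It builds a factorization sheaf from inertia stacks, and studies it by parabolic restriction, Springer theory, weight filtrations and a Fourier--Deligne transform for stacks. Jakob and Yun \cite{JY} later gave a different proof of the sign formula for bundles on a curve, and extended it to reductive groups. We follow them in treating one automorphism group at a time, and in averaging point counts over $W$ against the sign. They evaluate the average using selection functions, whose Fourier transforms are described by perverse sheaves from the Grothendieck--Springer resolution.

We evaluate it by linear algebra. The stratification by cyclic subspaces in \S\ref{rank-one} goes back to Bernstein \cite{Ber}. Cheng and Ng\^o \cite{CN} combined it with the linearity of the characteristic polynomial under rank one perturbations to prove a vanishing conjecture of Braverman and Kazhdan; see also \cite{Ch}. Lemma \ref{free} adapts their idea to monodromy. It settles Theorem \ref{key} for triangular algebras, and inclusion--exclusion gives the rest. This proof of Theorem \ref{key}, and the derivation of both formulas from it, are the contribution of the present paper. Lemma \ref{hua} is due to Hua \cite{H} for quivers; general versions appear in \cite{DGT,Mo}. We include its proof, and use no result of \cite{DGT}.

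\subsection{Layout of the paper}
Section 2 describes the fibers of the moment map and proves Proposition \ref{unip}. Theorem \ref{key} is proved in Section 3. In Section 4 we sum over objects to obtain Theorems \ref{young} and \ref{main}.

\section{The moment map and its monodromy}

\subsection{Trace formula}\label{trace}
We use direct images with compact support for stacks, with base change and the long exact sequence of a closed substack \cite{LO}. We also use the trace formula of Behrend \cite{Be}, in the form given by Sun \cite[\S\S4--5]{Su}. Let $\mathcal Z$ be an Artin stack of finite type over $k$ with a function $\phi$. Then the eigenvalues of $\Fr$ on $H^\bullet_c(\mathcal Z_{\bar k},\cL)$ are absolutely summable, and
\begin{equation}\label{GL}
\sum_j(-1)^j\Tr\big(\Fr^m,H^j_c(\mathcal Z_{\bar k},\cL)\big)=\sum_{z\in[\mathcal Z(k_m)]}\frac{\psi_m(\phi(z))}{\#\Aut z}.
\end{equation}
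By Lang's theorem, passing to the quotient of $\mathcal Z$ by a connected group $H$ preserving $\phi$ divides the right side by $\#H(k_m)$.

Call a function of $m$ \emph{exponential} if it equals $\sum_jc_j\alpha_j^m$, with $c_j$ bounded, $\alpha_j\neq0$ and $\sum|\alpha_j|<\infty$. Such functions form an algebra, which is stable under $g(m)\mapsto g(sm)$ and contains the sums \eqref{GL}. \emph{An exponential function $g$ that vanishes for all large $m$ is zero.} Indeed, the meromorphic function $\sum_mg(m)u^m=\sum_jc_j\alpha_ju/(1-\alpha_ju)$ is then a polynomial. It has no poles, so the $c_j$ attached to any one value of $\alpha_j$ add up to zero.

\subsection{Fibers}
In the rest of Sections 2 and 3 we fix $\bv$ with $\ft\gen\neq\emptyset$, and put $n=|\bv|$, $N=N_\bv$. Let $\fb=\ft\oplus\fn\subset\g$ be the upper triangular matrices, so that $\fn^\perp=\fb$. Let $PB\subset PG$ be the corresponding Borel subgroup.

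A point $y$ of $Y$ is an object $x$ with a basis of $F(x)$. Let $A_y\subset\g$ be the image of $\End(x)$.

\begin{lem}\label{fibers}
{\rm(i)} The kernel of $\End(x)\to A_y$ is a nilpotent ideal.

{\rm(ii)} The map $\mu:T^*_yY\to\g$ is linear. Its image is $A_y^\perp$, and its kernel has dimension $\dim\X_\bv+\dim\End(x)$.
\end{lem}

\begin{proof}
A nonzero idempotent in the kernel would split off a nonzero summand killed by $F$. An ideal of a finite dimensional algebra with no nonzero idempotent is nilpotent. This proves (i).

Let $T$ denote the space of isomorphism classes of first order deformations. The $G$-torsor $Y\to\X_\bv$ gives an exact sequence
\[
\End(x)\longrightarrow\g\longrightarrow T_yY\longrightarrow T_x\X\longrightarrow0,
\]
and $\mu$ is the transpose of the middle arrow. So $\mu$ has image $A_y^\perp$ and kernel $(T_x\X)^*$. By smoothness, $\dim T_x\X-\dim\End(x)=\dim\X_\bv$.
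\end{proof}

\begin{lem}\label{cbv}
Let $A\subset\g(\bar k)$ be a subalgebra and $t\in\ft\gen(\bar k)$. Then $A^\perp$ meets $t+\fn$ if and only if $A\cap\fb$ is local.
\end{lem}

\begin{proof}
We have $A^\perp+\fn=(A\cap\fb)^\perp$. So $A^\perp$ meets $t+\fn$ exactly when $t$ is orthogonal to the image $D$ of $A\cap\fb$ in $\fb/\fn=\bar k^n$. The subalgebra $D$ is spanned by its idempotents $e$, and $\tr(te)$ is the sum of a subfamily of the entries of $t$. By genericity, $t$ is orthogonal to $D$ if and only if $D=\bar k$.
\end{proof}

\subsection{Proof of Proposition \ref{unip}}\label{pf-unip}
Put $\cE=T^*Y$. We use only that $\cE=\Spec_Y\Sym\mathcal T$ for an equivariant coherent sheaf $\mathcal T$, and that $\mu$ maps each fiber linearly onto the orthogonal complement of a subalgebra.

An ordering of the eigenvalues of a regular semisimple element is the same as an invariant complete flag. Hence the base change of $f$ to $\ft\gen$ is the composite
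\[
\mu^{-1}(\ft\gen+\fn)/PB\longrightarrow(Y/PB)\times\ft\gen\longrightarrow\ft\gen .
\]
The fiber of the first map over $(y,t)$ is the set of solutions $\eta\in\cE_y$ of the linear equation $\mu(\eta)\equiv t\pmod\fn$. By Lemma \ref{cbv}, its solvability does not depend on $t\in\ft\gen$. As $\ft\gen$ spans $\ft^0$, it is solvable exactly when the image of $\cE_y$ in $\g/\fn$ contains $\ft^0$. Equivalently, the ranks of $\cE_y\to\g/\fn$ and $\cE_y\to\g/\fb$ differ by $n-1$.

Stratify $Y/PB$ by finitely many reduced locally closed substacks $\Sigma$, on each of which $\cE$ is a vector bundle and these two ranks are constant. Over $\Sigma\times\ft\gen$, the first map has either empty source or is a torsor under a vector bundle, of rank $e$ say. So $\Sigma$ contributes to the $j$-th direct image on $\ft\gen$ either zero or the geometrically constant sheaf $H_c^{j-2e}(\Sigma_{\bar k},\cL)(-e)$. The long exact sequences of the stratification now prove the proposition. \qed

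\medskip
The proof shows that the eigenvalues of $\Fr$ on the spaces $H^j_\rho$ are among those on finitely many spaces $H^\bullet_c(\Sigma_{\bar k},\cL)(-e)$, counted with multiplicity. Thus $h^\rho_\bv$ is well defined and exponential.

The proof also applies to $Y=PG$, $\cE=PG\times A^\perp$, $\mu(g,\xi)=g\xi g^{-1}$ and $\phi=0$, for any subalgebra $A\subset\g(k)$. Here $\cE/PG=A^\perp$, and we obtain:

\begin{cor}\label{unipA}
Proposition \ref{unip} holds for the family $\chi:A^\perp\cap\g\gen\to\fc\gen$ and the constant sheaf.
\end{cor}

\section{The sign character}

\subsection{Rank one perturbations}\label{rank-one}
In this subsection we work over $\bar k$. Let $\Gamma$ be the absolute Galois group of the function field of $\fc\gen$. It surjects onto $W$, so $\sign$ is a character of $\Gamma$. Call a subvariety $Z\subset\g^0$ \emph{sign-free} if $\sign$ is not a composition factor of the compactly supported cohomology of the geometric generic fiber of $\chi:Z\to\fc^0$. A variety stratified by sign-free subvarieties is sign-free.

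\begin{lem}\label{free}
If a linear subspace $L\subset\g^0$ contains $\fn$, then $L\smallsetminus\fb$ is sign-free.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $V=\bigoplus_i\bar k^{v_i}$, listed block by block, and let $V_j$ be the span of $e_1,\dots,e_j$. For $\xi\notin\fb$, take the least $j$ with $\xi V_j\not\subset V_j$. Let $C\subset V/V_{j-1}$ be the smallest $\xi$-stable subspace containing $e_j$. It has dimension $r\ge2$ and lies in the block $i$ of $e_j$. Fixing $j$ and $r$ defines a stratum $Z$ of $L\smallsetminus\fb$. We must show that $Z$ is sign-free.

On $Z$ we have a factorization $\chi(\xi)=Q(\xi)R(\xi)$. Here $Q(\xi)$ is the characteristic polynomial on $C$, and $R(\xi)\in\fc_{\bv'}$, where $\bv'$ is obtained from $\bv$ by lowering $v_i$ by $r$. Since $\tr\xi=0$, the coefficient of $T^{r-1}$ in $Q$ is determined by $R$. We record the lower coefficients of $Q$ as a point of $\A^{r-1}$.

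Let $U\subset\fn$ be the space of operators $e_j\otimes\beta$, where the linear form $\beta$ vanishes on $V_j$ and on all blocks other than $i$. Adding such an operator to $\xi$ does not change $j$ or $C$. Nor does it change the operators induced on $V_{j-1}$ and on $(V/V_{j-1})/C$. So it preserves $Z$ and $R$. The formula for the determinant of a rank one perturbation gives
\[
Q(\xi+e_j\otimes\beta)=Q(\xi)\cdot\Big(1-\sum_{s\ge1}\beta(\xi^se_j)\,T^{-s-1}\Big).
\]
This is affine linear in $\beta$. It determines $\beta|_C$, because $e_j$ is a cyclic vector of $C$. The restrictions $\beta|_C$ fill a space of dimension $r-1$, so the resulting affine linear map $U\to\A^{r-1}$ is onto.

Let $Z'$ be the intersection of $Z$ with a linear complement of $U$ in $L$. Then $Z=Z'\times U$, and $\chi$ factors as
\[
Z\longrightarrow Z'\times\A^{r-1}\xrightarrow{\ R\times\mathrm{id}\ }\fc_{\bv'}\times\A^{r-1}\longrightarrow\fc^0 .
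\]
The first map is a bundle of affine spaces. The last map multiplies polynomials. Over $\fc\gen$ it is the covering $\ft\gen/W'\to\ft\gen/W$, where $W'=W_{\bv'}\times\mathfrak S_r$ and $W_{\bv'}$ is the Weyl group for $\bv'$. Let $\Gamma'\subset\Gamma$ be the preimage of $W'$. Up to a shift, the cohomology of the generic fiber of $Z$ is then $\Ind_{\Gamma'}^\Gamma M$, where $M$ is the cohomology of the generic fiber of $R:Z'\to\fc_{\bv'}$.

The group $\Gamma'$ acts on $M$ through its map to the absolute Galois group of $\bar k(\fc_{\bv'})$. The kernel of that map surjects onto $\mathfrak S_r$. Indeed, over the geometric generic point of $\fc_{\bv'}$, the ordered roots of $Q$ range over a nonempty open subset of an affine hyperplane, and this $\mathfrak S_r$-covering is connected. Since $r\ge2$, the kernel acts nontrivially on $\sign$, while it acts trivially on $M$. So $\sign|_{\Gamma'}$ is not a composition factor of $M$.

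In characteristic zero, induction from a subgroup of finite index takes irreducible representations to semisimple ones. By Frobenius reciprocity, $\sign$ is not a composition factor of $\Ind_{\Gamma'}^\Gamma M$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
For $w\in W$, the solutions of $\Fr(t)=w(t)$ form a $k$-structure on $\ft^0$. The non-generic solutions lie in a union of proper subspaces, whose number is bounded in terms of $n$. Thus all types occur in $\fc\gen(k)$ when $q$ is large. We take $q$ so large that this holds for all index sets and all dimension vectors of size at most $2n$ with nonempty generic locus.

Define the spaces $H^j_\rho$ for the family of Corollary \ref{unipA}. By the trace formula, the number of rational points of a fiber of type $w$ is $\sum_{\rho,j}(-1)^j\rho(w)\Tr(\Fr,H^j_\rho)$. So $\nu_A(w)$ is well defined, and
\begin{equation}\label{SA}
S(A)=\sum_j(-1)^j\Tr(\Fr,H^j_\sign).
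\end{equation}

\smallskip\noindent
\emph{Step 1: $A$ is absolutely local.} All simple $A$-modules are one dimensional. After conjugating over $k$, we may assume that $A\subset k+\fn$. Then $A^\perp$ contains $(k+\fn)^\perp=\fb^0$, and the complement $A^\perp\smallsetminus\fb^0$ is sign-free by Lemma \ref{free}. The long exact sequence and \eqref{SA} give $S(A)=S(k+\fn)$. The number of elements of $\fb^0(k)$ with a given generic characteristic polynomial is $\#W\cdot q^N$ if that polynomial splits, and zero otherwise. Hence $S(A)=q^N$.

\smallskip\noindent
\emph{Step 2: $A/\rad A$ is commutative and different from $k$.} Over $\bar k$ all simple modules are again one dimensional. So, after extending scalars and conjugating, $A\subset\fb$ and $A^\perp\supset\fn$. The algebra $A=A\cap\fb$ is not local, so $A^\perp\cap\fb$ does not meet $\g\gen$, by Lemma \ref{cbv}. By Lemma \ref{free}, $A^\perp$ is sign-free. Hence all $H^j_\sign$ vanish and $S(A)=0$.

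\smallskip\noindent
\emph{Step 3: the general case.} Put $\bar A=A/\rad A$. Consider the commutative subalgebras $B\subset\bar A$ that contain the center. They cover $\bar A$, and the family is closed under intersection. Inclusion--exclusion therefore gives an identity of indicator functions $\one_{\bar A}=\sum_Bc_B\one_B$, with integers $c_B$ chosen once for the abstract algebra $\bar A$. If $\tilde B\subset A$ is the preimage of $B$, then $\one_A=\sum_Bc_B\one_{\tilde B}$.

Sum the last identity against $a\mapsto\psi'(\tr(a\xi))$, where $\psi'$ is a nontrivial additive character. This gives
\[
\#A\cdot\one_{A^\perp}(\xi)=\sum_Bc_B\,\#\tilde B\cdot\one_{\tilde B^\perp}(\xi).
\]
Steps 1 and 2 apply to every $\tilde B$, so
\begin{equation}\label{kappa}
\#\bar A\cdot S(A)=q^N\kappa(\bar A),\qquad\text{where}\quad\kappa(\bar A)=\sum_{B\ \text{absolutely local}}c_B\,\#B .
\end{equation}
The number $\kappa(\bar A)$ does not depend on how $A$ sits in $\g$. We must show that it vanishes if $\bar A\ne k$.

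If the center of $\bar A$ is larger than $k$, then no $B$ is absolutely local, and $\kappa(\bar A)=0$. Otherwise $\bar A=\Mat_r(k)$ with $2\le r\le n$, by Wedderburn's theorems. Apply \eqref{kappa} to the diagonal copy of $\Mat_r(k)$ in $\mathfrak{gl}_r\oplus\mathfrak{gl}_r$. Its orthogonal complement consists of the pairs $(\xi,-\xi)$. No such pair is generic, since an eigenvalue of $\xi$ and its negative form a proper subfamily with sum zero. So the left side of \eqref{kappa} vanishes for this embedding, and $\kappa(\Mat_r(k))=0$. \qed

\subsection{Young subgroups}
For a flag $V^\bullet$ of graded subspaces of $\bigoplus_ik^{v_i}$, let $A(V^\bullet)\subset A$ be the subalgebra that preserves it.

\begin{cor}\label{keyflag}
In the setting of Theorem \ref{key}, for every composition $\lambda$ of $\bv$,
\[
\frac1{\#W_\lambda}\sum_{w\in W_\lambda}\sign(w)\,\nu_A(w)=q^N\sum_{V^\bullet}\frac{\#A(V^\bullet)}{\#A}.
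\]
The sum on the right is over the flags of type $\lambda$ for which $A(V^\bullet)$ is absolutely local.
\end{cor}

\begin{proof}
For $w\in W_\lambda$, choose $t\in\ft\gen$ with $\Fr(t)=w(t)$. Then $P=\chi(t)$ factors over $k$ as $P_1\cdots P_l$, with $P_j\in\fc_{\bv^j}$. An element $\xi$ with $\chi(\xi)=P$ preserves exactly one flag of type $\lambda$ on whose successive quotients it has characteristic polynomials $P_1,\dots,P_l$.

Fix a flag $V^\bullet$, with stabilizer $\fp\subset\g$. Put $\fu=\fp^\perp$ and $\fl=\fp/\fu$, and let $A'\subset\fl$ be the image of $A(V^\bullet)=A\cap\fp$. Since $A^\perp+\fu=(A\cap\fp)^\perp$, the map $A^\perp\cap\fp\to\fl$ has image $(A')^\perp$. Its kernel is $(A+\fp)^\perp$, which has $\#\fu\cdot\#A(V^\bullet)/\#A$ elements. Hence
\[
\nu_A(w)=\sum_{V^\bullet}\#\fu\cdot\frac{\#A(V^\bullet)}{\#A}\cdot\nu_{A'}(w),
\]
where the sum is over all flags of type $\lambda$, and $\nu_{A'}$ is computed in $\fl$.

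Now $\fl$ is an algebra of the same form as $\g$, with index set $I\times\{1,\dots,l\}$ and Weyl group $W_\lambda$, and $t$ is generic for it. By Theorem \ref{key}, the signed average of $\nu_{A'}$ is $q^N/\#\fu$ if $A'$ is absolutely local, and zero otherwise. Finally, $A'$ is absolutely local if and only if $A(V^\bullet)$ is, because the ideal $A\cap\fu$ is nilpotent.
\end{proof}

\section{Flagged objects and Hua's formula}

\subsection{Hua's formula}
Write $\Nil(x)$ for the set of nilpotent endomorphisms of $x$.

\begin{lem}\label{hua}
One has $\sum_\bv E_\bv z^\bv=\Exp\big(\sum_{\bv\ne0}a_\bv z^\bv\big)$ and, for all $m$,
\[
\sum_{x\in[\X(k_m)]}\frac{\#\Nil(x)}{\#\Aut x}\,\psi_m(\phi(x))\,z^{\dim x}=\Exp\Big(\frac1{\bq-1}\sum_{\bv\ne0}a_\bv z^\bv\Big)(m).
\]
\end{lem}

\begin{proof}
We may take $m=1$. Automorphism groups are connected, so Lang's theorem identifies $[\X(k_s)]$ with the fixed points of $\Fr^s$ in $[\X(\bar k)]$. By the Krull--Schmidt theorem, a class $x\in[\X(k)]$ is then the same as a finitely supported family of multiplicities $(n_o)$. Here $o$ runs over the Frobenius orbits of indecomposable objects of $\C_{\bar k}$.

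For an orbit $o$ of size $d$ and $y\in o$, put $u_o=\psi_d(\phi(y))z^{d\dim y}$. Then
\[
\psi(\phi(x))z^{\dim x}=\prod_ou_o^{n_o},\qquad\End(x)/\rad\End(x)\cong\prod_o\Mat_{n_o}(k_{\#o}).
\]
The first equality is the additivity of $\phi$. The second holds because, over $\bar k$, the left side has one matrix factor for each indecomposable summand, and Frobenius permutes these factors.

The ratio $\#\Nil(x)/\#\Aut x$ can be computed modulo the radical. There are $Q^{n^2-n}$ nilpotent matrices in $\Mat_n(\mathbb F_Q)$, by \cite{FH}. So the two series are products over $o$, with respective factors
\[
\sum_nu_o^n=\exp\sum_{j\ge1}\frac{u_o^j}j,\qquad
\sum_n\frac{Q^{n^2-n}u_o^n}{\#\GL_n(\mathbb F_Q)}=\prod_{i\ge1}\frac1{1-Q^{-i}u_o}=\exp\sum_{j\ge1}\frac{u_o^j}{j(Q^j-1)}.
\]
Here $Q=q^{\#o}$, and we have used Euler's identity. To conclude, collect the terms with $j\cdot\#o=s$. The sum of $u_o^j/j$ over these terms is $\frac1s\sum_\bv a_\bv(s)z^{s\bv}$.
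\end{proof}

For $r\ge1$, let $\C^{(r)}$ be the category of objects $x$ with a flag $0=V^0\subset\dots\subset V^r=F(x)$, in which repetitions are now allowed. Equip it with the functor $\bigoplus_jV^j/V^{j-1}$, graded by $I\times\{1,\dots,r\}$, and the potential $\phi(x)$. It is Karoubian, and its moduli stack is a union of flag bundles over $\X$. So it satisfies the hypotheses of \S\ref{setup}, and Lemma \ref{hua} applies to it.

In particular, \emph{each $a_\lambda$ is exponential}. Indeed, $E_\bv$ is the sum \eqref{GL} for the inertia stack of $\X_\bv$, so it is exponential. The first formula of Lemma \ref{hua} gives the same for $a_\bv$, by induction on $|\bv|$. Now apply this to $\C^{(r)}$ with $r=l(\lambda)$.

\subsection{Proof of Theorem \ref{young}}\label{pf-young}
Both sides are exponential, so by \S\ref{trace} it suffices to compare them for large $m$. Renaming $k_m$ as $k$, we may assume that $m=1$ and that Corollary \ref{keyflag} applies.

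Let $O$ be a generic orbit of type $w$. By \eqref{twist}, $\sum_\rho\rho(w)h^\rho_\bv(1)$ is the sum \eqref{GL} for $\M_O$. We compute it by projecting $\mu^{-1}(O)$ to $Y$. By Lemma \ref{fibers}(ii), the fiber over $y$ has $q^{\dim\X_\bv}\cdot\#\End(x)\cdot\nu_{A_y}(w)$ rational points. We also have $\X_\bv=Y/G$ and $\#G(k)=(q-1)\#PG(k)$. Choosing one $y$ over each $x$, we get
\[
\sum_\rho\rho(w)h^\rho_\bv(1)=(q-1)\,q^{\dim\X_\bv}\sum_{x\in[\X_\bv(k)]}\psi(\phi(x))\,\frac{\#\End(x)}{\#\Aut x}\,\nu_{A_y}(w).
\]

Average this over $W_\lambda$ against the sign, using Corollary \ref{keyflag}. The algebra $\End(x,V^\bullet)$ is the preimage of $A_y(V^\bullet)$ in $\End(x)$, so it has $\#\End(x)\cdot\#A_y(V^\bullet)/\#A_y$ elements. By Lemma \ref{fibers}(i), it is absolutely local exactly when $A_y(V^\bullet)$ is. This is also the condition for $(x,V^\bullet)$ to be absolutely indecomposable. Grouping the flags into orbits of $\Aut x$, we find that the average equals
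\[
(q-1)\,q^{\dim\X_\bv+N_\bv}\sum_{(x,V^\bullet)}\psi(\phi(x))\,\frac{\#\End(x,V^\bullet)}{\#\Aut(x,V^\bullet)}.
\]
The sum is over the classes of absolutely indecomposable flagged objects of type $\lambda$. For each of them the fraction is $q/(q-1)$. So the average is $q^{d_\bv}a_\lambda(1)$. \qed

\subsection{Proof of Theorem \ref{main}}
Formula \eqref{first} follows from the equality $a_\bv=\bq^{-d_\bv}h^\sign_\bv$ and Lemma \ref{hua}.

To prove \eqref{second}, we count flags with $r$ steps and then set $r=-1$, as one does with the zeta polynomial of a poset. A strictly increasing flag of length $l$ gives $\binom rl$ flags with $r$ steps and repetitions allowed. Note that $\binom{-1}l=(-1)^l$.

First, let $w\in W$ have $c$ cycles. The value of $\sum_{l(\lambda)=l}\Ind_{W_\lambda}^W1$ at $w$ is the number of surjections from the set of cycles onto $\{1,\dots,l\}$. Hence $\sum_\lambda\binom r{l(\lambda)}\Ind_{W_\lambda}^W1$ takes the value $r^c$ at $w$. Setting $r=-1$ gives
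\[
\sum_\lambda(-1)^{l(\lambda)}\Ind_{W_\lambda}^W1=(-1)^{|\bv|}\,\sign .
\]
Pair this identity with the class function $\sign\cdot\sum_\rho h^\rho_\bv\,\rho$. By Frobenius reciprocity and Theorem \ref{young},
\begin{equation}\label{alt}
\sum_\lambda(-1)^{l(\lambda)}a_\lambda=(-1)^{|\bv|}\,\bq^{-d_\bv}h^\triv_\bv .
\end{equation}

Next, apply the second formula of Lemma \ref{hua} to $\C^{(r)}$, and set the variables indexed by $(i,j)$ equal to $z_i$. This gives
\begin{equation}\label{poly}
\sum_{x\in[\X(k_m)]}\frac{\psi_m(\phi(x))\,z^{\dim x}}{\#\Aut x}\sum_{a\in\Nil(x)}\sum_{V^\bullet}\binom r{l(V^\bullet)}
=\Exp\Big(\frac1{\bq-1}\sum_{\bv\ne0}\sum_\lambda\binom r{l(\lambda)}a_\lambda z^\bv\Big)(m).
\end{equation}
Here $V^\bullet$ runs over the strictly increasing $F(a)$-stable flags from $0$ to $F(x)$, and $\lambda$ over the compositions of $\bv$. Each coefficient on either side is a polynomial in $r$, so we may set $r=-1$. By \eqref{alt}, the right side becomes the right side of \eqref{second}.

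For the left side we use three standard facts about the M\"obius function of a finite lattice, evaluated between its bottom and top elements \cite[\S\S3.8--3.10]{St}. It equals the sum of $(-1)^l$ over the strict chains of length $l$ from bottom to top. It vanishes unless the top is a join of atoms. For the lattice of subspaces of $\mathbb F_Q^n$ it equals $(-1)^nQ^{\binom n2}$.

Thus the innermost sum in \eqref{poly} becomes the M\"obius function of the lattice of $F(a)$-stable graded subspaces of $F(x)$. Since $F(a)$ is nilpotent, the atoms are lines in its kernel. So the sum vanishes unless $F(a)=0$. In that case it equals $(-1)^{|\bv|}q^{mN_\bv}$, where $\bv=\dim x$.

By Lemma \ref{fibers}(i), every $a$ with $F(a)=0$ is nilpotent, and $a\mapsto1+a$ identifies these elements with the kernel of $\Aut x\to F(\Aut x)$. Their number is therefore $\#\Aut x/\#F(\Aut x)$. So the left side of \eqref{poly} becomes the left side of \eqref{second}. \qed

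\end{document}
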